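\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Obs}[The]{Observation}
\newtheorem{Def}[The]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\ct}{\lrcorner\,}
\newcommand{\pf}[1]{\noindent{\it #1.}}
\newcommand{\epf}{\hfill$\Box$\vspace{2ex}}
\begin{document}

\begin{center}
{\Large\bf Unobstructedness of Calabi-Yau $\ddb$-Manifolds\\[1ex] with Prescribed Hodge Classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} We strengthen the Bogomolov-Tian-Todorov theorem for Calabi-Yau $\ddb$-manifolds of dimension $n$. The deformations that preserve {\bf any set of classes} of degrees at most $2$ or at least $2n-2$ are unobstructed, and they form a linear subspace in canonical coordinates. This includes all polarised and co-polarised deformations, with no positivity or rationality assumption. On a holomorphic symplectic $\ddb$-manifold the result holds in every degree. In the same degrees we compute the period map, and we describe its image in terms of the cohomology algebra. The range of degrees is optimal, even for projective manifolds. The $\ddb$ assumption cannot be weakened to the degeneration at $E_1$ of the Fr\"olicher spectral sequence, even for a balanced class.}

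\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$. It is a {\it $\ddb$-manifold} if every $d$-closed form of pure type that is exact for one of $d$, $\partial$, $\bar\partial$ is $\ddb$-exact. It is a {\it Calabi-Yau $\ddb$-manifold} if, in addition, $K_X$ is trivial.

Extending the theorem of Bogomolov, Tian [Tia87] and Todorov [Tod89], Popovici showed in [Pop19, Theorem 1.2] that the base $\Delta$ of the Kuranishi family $(X_t)_{t\in\Delta}$ of such a manifold is smooth. Later work weakened the assumption. It suffices that the Fr\"olicher spectral sequence degenerate at $E_1$ ([KKP08], [ACRT18, Theorem 3.3]), or even that certain of its differentials vanish (Wan and Xia [WX25, Theorem 1.5]). In this paper we strengthen the conclusion, by deforming $X$ together with a set of cohomology classes.

Put $H=\bigoplus_kH^k(X,\C)$, and let $F_t$ be the Hodge filtration of $X_t$ on $H$. We write $H^{p,q}$ for the Hodge components on $X=X_0$ and $T$ for the holomorphic tangent bundle of $X$. A class $\theta\in H^1(X,T)$ acts by contraction:
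$$\iota_\theta:H^{p,q}\longrightarrow H^{p-1,q+1},\qquad c\longmapsto\theta\ct c.$$
The base $\Delta$ will be shrunk about $0$ whenever necessary.

\begin{Def} For $c\in H^{p,q}$, let $\Delta_c\subset\Delta$ be the analytic subspace, possibly non-reduced, on which the section of the holomorphic bundle $H/F^p_t$ defined by $c$ vanishes. For a set $\Sigma$ of classes of pure type, put $\Delta_\Sigma=\bigcap_{c\in\Sigma}\Delta_c$. The pair $(X,\Sigma)$ is {\bf unobstructed} if $\Delta_\Sigma$ is smooth at $0$.
\end{Def}

If $c$ is real of type $(p,p)$, then $\Delta_c$ is the locus where $c$ keeps this type. Two cases have been studied on Calabi-Yau $\ddb$-manifolds.

The first is that of a line bundle $L$. The deformations of $(X,L)$ are unobstructed by Li and Pan [LP19] and by Iacono and Manetti [IM21] when $X$ is algebraic, and by Zhang [Zha26, Corollary C] under three weak forms of the $\ddb$-lemma.

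The second is that of the {\it co-polarised} deformations of [Pop19], where $c=[\omega^{n-1}]$ for a {\it balanced} Hermitian metric $\omega$, that is, one with $d\omega^{n-1}=0$. Bellitir [Bel21] carried this notion over to Gauduchon classes. For a balanced class, [Pop19, Lemma 4.2(b)] asserts that $\Delta_c$ is linear. However, the argument given there is a first-order computation and determines only the Zariski tangent space. It implies smoothness when $\theta\mapsto\theta\ct c$ maps onto $H^{n-2,n}$, but this can fail for balanced classes (Observation \ref{Obs:nontransverse}).

Our main result treats arbitrary classes of these two types, and of several others, simultaneously. Let ${\cal A}\subset H$ be the subalgebra generated by the spaces $H^{p,q}$ with
\begin{equation}\label{eqn:list}
p\in\{0,1,n\},\quad\mbox{or}\quad q=n,\quad\mbox{or}\quad(p,q)\in\{(2,0),\,(n-1,n-1)\}.
\end{equation}
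It contains $H^k(X,\C)$ for all $k\leq2$ and all $k\geq2n-2$.

\begin{The}\label{The:main} Let $X$ be a Calabi-Yau $\ddb$-manifold. Identify $\Delta$ with a ball in $H^1(X,T)$ by the canonical coordinates of $\S$\ref{subsection:canonical}.

$(a)$ For every set $\Sigma\subset{\cal A}$ of classes of pure type, the pair $(X,\Sigma)$ is unobstructed. More precisely,
$$\Delta_\Sigma=\Delta\cap\{\theta\in H^1(X,T)\ ;\ \theta\ct c=0\ \mbox{ for all }c\in\Sigma\}$$
as analytic spaces.

$(b)$ If $X$ carries a holomorphic symplectic form, the same holds for every set $\Sigma\subset H$ of classes of pure type.

$(c)$ For every $p$ and every $c\in H^{p,0}$, the space $\Delta_c$ is smooth.
\end{The}

The case $\Sigma=\emptyset$ is Popovici's theorem, which we use in the proof. For K\"ahler manifolds such questions can be studied factor by factor in the Beauville-Bogomolov decomposition, as in [LP19]. That decomposition fails for $\ddb$-manifolds [ACRT18].

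The proof also complements the local Torelli theorems of [Pop19, Theorem 5.4] and [ACRT18, \S4]. Let $G$ be the automorphism group of the graded algebra $H$. Let ${\cal D}$ be the $G$-orbit of $F_0$ in the variety of filtrations of $H^1\oplus H^2$.

\begin{The}\label{The:period} Let $X$ be a Calabi-Yau $\ddb$-manifold. In canonical coordinates,
\begin{equation}\label{eqn:exp}
F^p_tH^k=\exp(\iota_t)\,F^p_0H^k\qquad\mbox{for }k\in\{1,\,2,\,2n-2,\,2n-1\}.
\end{equation}
The period map $t\mapsto F_t|_{H^1\oplus H^2}$ is a submersion $\Delta\to{\cal D}$ whose fibres are open in parallel affine subspaces.

If $X$ is holomorphic symplectic, then (\ref{eqn:exp}) holds for all $k$, and $\Delta\to{\cal D}$ is an isomorphism onto an open subset.
\end{The}

For holomorphic symplectic $\ddb$-manifolds, the image of the period map was identified in [ACRT18] when $h^{2,0}=1$. It is then open in a quadric. Theorem \ref{The:period} has no condition on $h^{2,0}$.

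The next theorem shows that the restrictions in Theorem \ref{The:main} are needed.

\begin{The}\label{The:sharp} $(a)$ Let $2\leq p\leq n-1$ and $1\leq q\leq n-2$. There are a projective $n$-fold with trivial canonical bundle and a class $c\in H^{p,q}$ such that $\Delta_c$ is not smooth at $0$. If $p=q$, the class can be taken rational.

$(b)$ There is a compact balanced manifold $(X,\omega)$ of dimension $7$ with trivial canonical bundle whose Fr\"olicher spectral sequence degenerates at $E_1$, and for which the co-polarised deformation space $\Delta_{[\omega^6]}$ is not smooth at $0$.
\end{The}

In $(b)$, the space $\Delta$ itself is smooth. So Theorem \ref{The:main} is false under the weaker assumptions of [KKP08] and [WX25]. Part $(a)$ gives counterexamples in every degree from $3$ to $2n-3$. For Hodge classes the answer is therefore complete.

\begin{Cor} Let $0\leq p\leq n$. The Hodge loci of rational (or real) $(p,p)$-classes are smooth for all Calabi-Yau $\ddb$-manifolds of dimension $n$ if and only if $p\in\{0,\,1,\,n-1,\,n\}$.
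\end{Cor}

The only bidegrees that we leave undecided are $(p,n-1)$ with $2\leq p\leq n-2$. They contain no non-zero real classes.

The proof of Theorem \ref{The:main} has three steps. First, every holomorphic form splits the tangent bundle, as it would if it were parallel ($\S$\ref{subsection:Bochner}). This splitting shows that a derivation of $H$ of bidegree $(-1,1)$ is determined on ${\cal A}$ by its value on the holomorphic volume form ($\S$\ref{subsection:derivations}). Finally, the variation of the Hodge filtration is given by derivations of $H$ ($\S$\ref{subsection:canonical}).

The examples are in section \ref{section:examples}. One of them also answers Questions 4.11 and 4.17 of [Pop19] in the negative.

\section{Preliminaries}

\subsection{The Hodge filtration in the Kuranishi family}\label{subsection:facts}

Suppose that $K_X$ is trivial and that the Fr\"olicher spectral sequence of $X$ degenerates at $E_1$. Then $\Delta$ is smooth with $T_0\Delta=H^1(X,T)$. The nearby fibres have the same two properties and the same Hodge numbers [ACRT18, \S3].

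We use Griffiths's results on the period map [Voi02, Chapter 10], whose proofs need only this degeneration. The spaces $F^p_t$ form holomorphic subbundles of $\Delta\times H$. If $s(t)$ is a holomorphic section of $F^p_t$, then its first derivatives lie in $F_t^{p-1}$ ({\it transversality}). With a suitable sign for the Kodaira-Spencer map, we also have
\begin{equation}\label{eqn:Griffiths}
(ds)_0(\theta)=\theta\ct[s(0)]\qquad\mbox{in }F_0^{p-1}/F_0^p,
\end{equation}
where $[s(0)]\in F^p_0/F^{p+1}_0$ is viewed as a Dolbeault class. Hence, for the class $c$ of a $d$-closed $(p,q)$-form, $\Delta_c$ is defined as in the introduction and has Zariski tangent space
\begin{equation}\label{eqn:tangent}
T_0\Delta_c=\{\theta\in H^1(X,T)\ ;\ \theta\ct c=0\ \mbox{ in }H^{q+1}(X,\Omega^{p-1})\}.
\end{equation}

Until the end of section \ref{section:period}, $X$ is a Calabi-Yau $\ddb$-manifold and $u$ is a nowhere vanishing holomorphic $n$-form. Every Dolbeault class has a $d$-closed representative, and in particular holomorphic forms are closed. The Hodge decomposition identifies $H$ with the Dolbeault algebra $\bigoplus H^q(X,\Omega^p)$, and $\overline{H^{p,q}}=H^{q,p}$ (see [DGMS75] and [Pop19, Lemma 3.1]).

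The operators $\iota_\theta$ are commuting derivations of $H$. The maps
\begin{equation}\label{eqn:CY}
H^{0,q}\to H^{n,q},\quad\beta\mapsto u\beta,\qquad\qquad H^1(X,T)\to H^{n-1,1},\quad\theta\mapsto\theta\ct u
\end{equation}
are isomorphisms, because they come from isomorphisms of holomorphic bundles.

\subsection{A Bochner principle without a metric}\label{subsection:Bochner}

The first lemma is proved in [ACRT18, \S2] for $p=1$, by the same argument.

\begin{Lem}\label{Lem:pairing} For every non-zero holomorphic $p$-form $\sigma$ there is $\pi\in H^0(X,\Lambda^pT)$ with $\langle\sigma,\pi\rangle=1$.
\end{Lem}

\pf{Proof} By Serre duality and (\ref{eqn:CY}), the product $H^{0,p}\times H^{0,n-p}\to H^{0,n}$ is a perfect pairing. By conjugation, so is $H^{p,0}\times H^{n-p,0}\to H^{n,0}$. Thus $\sigma\wedge\eta=u$ for some holomorphic form $\eta$. Define $\pi$ by $\xi\wedge\eta=\langle\xi,\pi\rangle\,u$ for $\xi\in\Omega^p$. \epf

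For a holomorphic $p$-form $\sigma$ with $p\geq1$, let $\sigma^\flat:T\to\Omega^{p-1}$ be the map $v\mapsto v\ct\sigma$.

\begin{Prop}\label{Prop:splitting} There is a splitting $T=S\oplus N$ into holomorphic subbundles such that $\sigma^\flat|_N=0$ and $\sigma^\flat|_S:S\to\Omega^{p-1}$ has a holomorphic left inverse.
\end{Prop}

\pf{Proof} Choose a holomorphic subbundle $S\subset T$ of maximal rank, possibly zero, such that $\sigma^\flat|_S$ has a holomorphic left inverse $r:\Omega^{p-1}\to S$. Then $r\sigma^\flat$ is a projection of $T$ onto $S$. Let $N$ be its kernel, and let $P$ be the complementary projection onto $N$. Suppose that $\sigma^\flat|_N\neq0$.

Write $\sigma=\sum_j\sigma_j$, where $\sigma_j$ is a section of $\Lambda^{p-j}S^\star\otimes\Lambda^jN^\star$. Some $\sigma_j$ with $j\geq1$ is non-zero. If $(e_i)$ and $(e^i)$ are dual local frames, the holomorphic form
$$\sum_ie^i\wedge\sigma^\flat(Pe_i)=\sum_jj\,\sigma_j$$
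is therefore non-zero. By Lemma \ref{Lem:pairing}, it pairs to $1$ with a holomorphic $p$-vector field $\pi$. Define $\pi^\sharp:\Omega^{p-1}\to T$ by $\langle\xi,\pi^\sharp\eta\rangle=\langle\xi\wedge\eta,\pi\rangle$. Then $\mbox{tr}(\pi^\sharp\sigma^\flat P)=1$, so the holomorphic endomorphism $B=P\pi^\sharp\sigma^\flat|_N$ of $N$ has trace $1$.

Since $X$ is compact, the characteristic polynomial of $B$ is constant. Hence $N=N_0\oplus N_1$, where $B$ is nilpotent on $N_0$ and invertible on $N_1$. The projections are polynomials in $B$ with constant coefficients, so $N_0$ and $N_1$ are holomorphic subbundles. Moreover, $N_1\neq0$ because $\mbox{tr}\,B\neq0$.

Let $P_1:T\to N_1$ be the projection. The composite of $\sigma^\flat|_{S\oplus N_1}$ with
$$(r,\,P_1\pi^\sharp):\Omega^{p-1}\longrightarrow S\oplus N_1$$
is block triangular, with diagonal blocks $\mbox{Id}_S$ and $B|_{N_1}$. It is thus invertible. This contradicts the maximality of $S$. \epf

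\section{The Bogomolov-Tian-Todorov theorem with prescribed classes}

\subsection{Derivations of the cohomology algebra}\label{subsection:derivations}

Let $\mathfrak g$ be the Lie algebra of $G$, that is, the space of degree-preserving derivations of $H$. The bihomogeneous components of a derivation are derivations. Thus $\mathfrak g=\bigoplus_{r\in\Z}\mathfrak g_r$, where $\mathfrak g_r$ maps $H^{p,q}$ to $H^{p-r,q+r}$. Put
$$\mathfrak k_1=\{D\in\mathfrak g_1\ ;\ Du=0\},\qquad\mathfrak k=\mathfrak k_1\oplus\bigoplus_{r\geq2}\mathfrak g_r.$$
By (\ref{eqn:CY}),
\begin{equation}\label{eqn:g1}
\mathfrak g_1=\{\iota_\theta\ ;\ \theta\in H^1(X,T)\}\oplus\mathfrak k_1.
\end{equation}

\begin{Lem}\label{Lem:two-forms} Every $D\in\mathfrak k$ vanishes on $H^{2,0}$.
\end{Lem}

\pf{Proof} Let $\sigma\neq0$ be a holomorphic $2$-form, and let $T=S\oplus N$ be as in Proposition \ref{Prop:splitting}. Then $\sigma$ is a section of $\Lambda^2S^\star$ that is non-degenerate on $S$ at every point. If $2k$ is the rank of $S$, we get
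$$\sigma^{k+1}=0,\qquad u=\sigma^k\wedge\nu,$$
where $\nu$ is a nowhere vanishing holomorphic section of $\det N^\star\subset\Omega^{n-2k}$. Applying $D$ to these two identities in $H$ gives
\begin{equation}\label{eqn:relations}
\sigma^k\,D\sigma=0,\qquad Du=k\,\sigma^{k-1}\nu\,D\sigma+\sigma^k\,D\nu.
\end{equation}

We may assume that $D\in\mathfrak g_r$. If $r\geq3$, then $D\sigma=0$ for bidegree reasons. If $r=2$, then $D\sigma\in H^{0,2}$. Multiplying the first identity in (\ref{eqn:relations}) by $\nu$ gives $u\,D\sigma=0$, so $D\sigma=0$ by (\ref{eqn:CY}).

Now let $D\in\mathfrak k_1$. Write $D\sigma=a_S+a_N$ according to $H^{1,1}=H^1(X,S^\star)\oplus H^1(X,N^\star)$. Multiplication by $\sigma^k$ kills $S^\star$ and maps $N^\star$ isomorphically onto the direct summand $\det S^\star\otimes N^\star$ of $\Omega^{2k+1}$. So the first identity in (\ref{eqn:relations}) gives $a_N=0$.

Next, consider the splitting
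$$\Omega^{n-1}=(\Lambda^{2k-1}S^\star\otimes\det N^\star)\oplus(\det S^\star\otimes\Lambda^{n-2k-1}N^\star).$$
The class $\sigma^kD\nu$ lies in the cohomology of the second summand. Multiplication by $\sigma^{k-1}\nu$ maps $S^\star$ isomorphically onto the first. Since $Du=0$, the second identity in (\ref{eqn:relations}) gives $a_S=0$. \epf

\begin{Prop}\label{Prop:rigidity} $(a)$ Every $D\in\mathfrak k$ vanishes on $H^k$ for $k\leq2$ and for $k\geq2n-2$.

$(b)$ Every $D\in\mathfrak k_1$ vanishes on ${\cal A}$.

$(c)$ If $X$ is holomorphic symplectic, then $\mathfrak k=0$.
\end{Prop}

\pf{Proof} Let $D\in\mathfrak k\cap\mathfrak g_r$. For bidegree reasons it kills all the spaces $H^{0,q}$ and $H^{p,n}$, and it kills $H^{1,q}$ if $r\geq2$. Suppose that $r=1$ and $c\in H^{1,q}$. Then $uc=0$, so $u\,Dc=0$. As $Dc\in H^{0,q+1}$, we get $Dc=0$ from (\ref{eqn:CY}). Together with Lemma \ref{Lem:two-forms}, this shows that $D$ kills $H^k$ for $k\leq2$.

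Let $c\in H^{2n-k}$ with $k\leq2$. For every $y\in H^k$ we have $(Dc)\,y=D(cy)=0$, since $cy\in H^{n,n}$. By Poincar\'e duality, $Dc=0$. This proves $(a)$.

If $D\in\mathfrak k_1$, it also kills $H^{n,q}=uH^{0,q}$. It thus kills all the spaces in (\ref{eqn:list}). The kernel of a derivation is a subalgebra, so $(b)$ follows.

For $(c)$, let $n=2m$ and let $\sigma$ be a holomorphic symplectic form. Multiplication by $\sigma^j$ is a bundle isomorphism $\Omega^{m-j}\to\Omega^{m+j}$, hence an isomorphism $H^{m-j,q}\to H^{m+j,q}$. By the resulting Lefschetz decomposition, $H$ is spanned by classes $\sigma^ix$ with $x\in H^{m-j,q}$, $j\geq0$ and $\sigma^{j+1}x=0$.

For such an $x$ we have $Dx\in H^{m-j-r,q+r}$. Since $D\sigma=0$ and $r\geq1$,
$$\sigma^{j+r}Dx=D(\sigma^{j+r}x)=0.$$
Hence $Dx=0$, and $D(\sigma^ix)=0$ for all $i$. \epf

The symplectic Lefschetz decomposition used in $(c)$ goes back to Fujiki [Fuj87]. Derivations of the cohomology algebra play a similar role in the work of Looijenga and Lunts [LL97] and of Verbitsky [Ver96] on hyperk\"ahler manifolds.

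\subsection{Canonical coordinates}\label{subsection:canonical}

We follow the standard device of trivialising the Hodge bundles by the conjugate filtration of the central fibre, $\bar F^q=\bigoplus_{b\geq q}H^{\bullet,b}$. For $t$ close to $0$ and all $p,k$,
\begin{equation}\label{eqn:opposite}
H^k=F^p_tH^k\oplus\bar F^{k-p+1}H^k.
\end{equation}
So for $x\in H^{p,q}$ there is a unique class
$$\rho_t(x)\in F^p_tH^{p+q}\cap(x+\bar F^{q+1}).$$
This defines a unipotent linear map $\rho_t:H\to H$. It depends holomorphically on $t$, and it satisfies $\rho_0=\mbox{Id}$ and $\rho_tF^p_0=F^p_t$.

\begin{Lem}\label{Lem:rho} The map $\rho_t$ is an algebra automorphism. Hence $\log\rho_t=\sum_{r\geq1}D_r(t)$, where $D_r(t)\in\mathfrak g_r$ is holomorphic in $t$.
\end{Lem}

\pf{Proof} Let $x\in H^{p,q}$ and $y\in H^{p',q'}$. Both filtrations are compatible with products, so $\rho_t(x)\rho_t(y)$ lies in $F_t^{p+p'}\cap(xy+\bar F^{q+q'+1})$. By uniqueness it equals $\rho_t(xy)$. The logarithm of a unipotent algebra automorphism is a derivation. \epf

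For $x\in H^{p,q}$, the $(p-1,q+1)$-component of $\rho_t(x)$ is $D_1(t)x$. Define a holomorphic map $\tau:\Delta\to H^1(X,T)$ by
$$D_1(t)\,u=\tau(t)\ct u.$$
Formula (\ref{eqn:Griffiths}), applied to the section $\rho_t(u)$, shows that $d\tau_0$ is the identity. So $\tau$ is a chart. These are the usual {\bf canonical coordinates}, given by the periods of the normalised volume form.

From now on we write $t$ for $\tau(t)$ and take $\Delta$ to be a ball centred at $0$. Then
\begin{equation}\label{eqn:key}
D_1(t)-\iota_t\in\mathfrak k_1\qquad\mbox{and}\qquad\log\rho_t-\iota_t\in\mathfrak k.
\end{equation}

\subsection{Proof of Theorem \ref{The:main}}

\pf{Proof of $(a)$ and $(b)$} It is enough to treat one class $c\in H^{p,q}$. In both cases $\mathfrak k_1$ kills $c$, by Proposition \ref{Prop:rigidity}. So $D_1(t)c=t\ct c$ by (\ref{eqn:key}). Let $Z\subset\Delta$ be the smooth connected subspace defined by the linear equations $t\ct c=0$.

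The map $\rho_t^{-1}$ identifies $H/F^p_t$ with $H/F_0^p$, and $\rho_t^{-1}c-c$ lies in $\bar F^{q+1}H^{p+q}$, a complement of $F^p_0H^{p+q}$. Hence the ideal of $\Delta_c$ is generated by the coordinates of $\rho_t^{-1}c-c$. Multiplying by the invertible matrix $-\rho_t$, we see that it is also generated by the coordinates of
$$e(t)=\rho_t(c)-c.$$
The $(p-1,q+1)$-component of $e(t)$ is $t\ct c$. Thus $\Delta_c\subset Z$ as analytic spaces.

On $Z$, the function $e$ takes its values in the fixed subspace $\bar F^{q+2}H^{p+q}$, and so do its derivatives along $Z$. These derivatives also lie in $F_t^{p-1}$ by transversality, since $\rho_t(c)$ is a section of $F^p_t$. By (\ref{eqn:opposite}) they vanish. As $e(0)=0$, we get $e|_Z=0$. Therefore $Z\subset\Delta_c$. \epf

\pf{Proof of $(c)$} We may assume that $p\geq1$. Let $c$ be the class of the holomorphic $p$-form $\sigma$, and let $T=S\oplus N$ be as in Proposition \ref{Prop:splitting}. The map $\sigma^\flat$ is zero on $N$ and has a left inverse on $S$. So (\ref{eqn:tangent}) gives $T_0\Delta_c=H^1(X,N)$. Since $d\sigma=0$, the bundle $N=\ker\sigma^\flat$ is integrable.

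Choose a Hermitian metric for which $S\perp N$. On $T$-valued forms, the operators $\bar\partial$ and $\bar\partial^\star$ and the Green operator ${\cal G}$ then preserve the two summands. The Kuranishi family [Kur62] is given by the power series $\Phi(s)$ solving
$$\Phi(s)=s+\frac12\,\bar\partial^\star{\cal G}\,[\Phi(s),\Phi(s)],$$
where $s$ is a small harmonic $T$-valued $(0,1)$-form. Every $\Phi(s)$ is integrable, because $X$ is unobstructed.

If $s$ is $N$-valued, then so is $\Phi(s)$, by induction on the terms of the series. The covectors in $S^\star$ annihilate $N$, so they remain of type $(1,0)$ for the complex structure defined by $\Phi(s)$. The closed form $\sigma$ is a section of $\Lambda^pS^\star$, and thus remains of type $(p,0)$.

It follows that $\Delta_c$ contains a submanifold whose dimension equals $\dim T_0\Delta_c$. It therefore coincides with this submanifold near $0$. \epf

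\section{The period map}\label{section:period}

\pf{Proof of Theorem \ref{The:period}} By (\ref{eqn:key}) and Proposition \ref{Prop:rigidity}, we have $\log\rho_t=\iota_t$ on $H^k$ for $k\leq2$ and for $k\geq2n-2$. In the symplectic case this holds on all of $H$. Since $F_t=\rho_tF_0$, formula (\ref{eqn:exp}) follows.

Put $W=H^1\oplus H^2$. The period map takes its values in ${\cal D}$ by Lemma \ref{Lem:rho}. The tangent space of ${\cal D}$ at $F_0$ is the image of $\mathfrak g$. The summands $\mathfrak g_r$ with $r\leq0$ preserve $F_0$, and $\mathfrak k$ acts by zero on $W$. By (\ref{eqn:g1}), the tangent space is thus spanned by the images of the $\iota_\theta$. By (\ref{eqn:exp}), these lie in the image of the differential of the period map. So the period map is a submersion near $0$.

The operators $\iota_\theta$ commute. Hence $s$ and $t$ have the same image if and only if $\exp(\iota_{t-s})$ preserves $F_0|_W$. Taking the $(p-1,q+1)$-component of $\exp(\iota_{t-s})x$ for $x\in H^{p,q}\subset W$, we see that this means $\iota_{t-s}|_W=0$. This is a linear condition on $t-s$.

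If $\sigma$ is a holomorphic symplectic form, then $\theta\mapsto\theta\ct\sigma$ is injective, so the condition forces $s=t$. \epf

\section{Optimality and examples}\label{section:examples}

\subsection{The interior of the Hodge diamond}

Non-smooth Hodge loci at Fermat varieties are a known phenomenon, and so is their detection by periods. See for instance [Mov16] and [DV23]. We give a direct computation for the two cases that we need.

\vspace{1ex}

\pf{Proof of Theorem \ref{The:sharp}$(a)$} Let $d\in\{5,6\}$ and $m=d-2$. Consider the Calabi-Yau $m$-folds $Y_s\subset\Proj^{d-1}$ defined by
$$P_s=\sum_{i=0}^{d-1}x_i^d+\sum_{|b|=d}s_b\,x^b,$$
for $s$ in a small neighbourhood $U$ of $0$. The Kodaira-Spencer map is surjective, so $U$ maps submersively to the Kuranishi space of $Y=Y_0$.

For a multi-index $a$ with $|a|=jd$, put
$$\omega_a(s)=\mbox{Res}\,\frac{x^a\,\Omega}{P_s^{\,j+1}},\qquad\Omega=\sum_i(-1)^ix_i\,dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_{d-1},$$
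and write $\omega_a=\omega_a(0)$. We use Griffiths's description of the cohomology of hypersurfaces [Voi03, Chapter 6]. The classes $\omega_a(s)$ with $|a|=jd$ span $F_s^{m-j}H^m_{prim}$. The classes $\omega_a$ with all $a_i\leq d-2$ form a basis of $H^m_{prim}(Y)$.

The group $\mu_d^{\,d}$ of diagonal symmetries acts on any $\omega_a$ through the character $a+(1,\dots,1)$ modulo $d$. These characters are distinct on the basis, so a basis element with $|a|=jd$ has pure type $(m-j,j)$.

Choose multi-indices $e,b_1,b_2,b_3$ as follows.
$$\begin{array}{c|cccc}
d&e&b_1&b_2&b_3\\\hline
5&(0,1,3,3,3)&(2,0,3,0,0)&(2,0,0,3,0)&(1,1,0,0,3)\\
6&(0,0,0,4,4,4)&(2,0,0,4,0,0)&(2,0,0,0,4,0)&(2,0,0,0,0,4)
\end{array}$$
For $d=5$, put $E=\{e\}$ and $c=\overline{\omega_e}\in H^{2,1}(Y)$. For $d=6$, put $E=\{e,e'\}$ with $e'=(4,4,4,0,0,0)$. The characters of $\omega_e$ and $\omega_{e'}$ form a Galois orbit, so the plane $\C\omega_e\oplus\C\omega_{e'}\subset H^{2,2}(Y)$ is defined over $\Q$. Let $c$ be a non-zero rational class in it.

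In both cases the intersection number $\langle c,\omega_e\rangle$ is non-zero. Also, $\langle c,\omega_a\rangle=0$ unless $a$ is congruent modulo $d$ to an element of $E$. If $|a|=2d$, such a congruence forces $a\in E$.

The orthogonal of $F_s^2H^m$ is $F_s^{m-1}H^m$. So the preimage $Z\subset U$ of $\Delta_c$ is defined by the functions $f_b(s)=\langle c,\omega_b(s)\rangle$ with $|b|=d$. Their first derivatives are
$$\frac{\partial f_b}{\partial s_{b'}}(0)=-2\,\langle c,\omega_{b+b'}\rangle.$$
No $x^{b_i}$ divides a monomial $x^a$ with $a\in E$. Hence $\partial/\partial s_{b_1}$ and $\partial/\partial s_{b_2}$ lie in $T_0Z$, and $(df_{b_3})_0=0$.

On the other hand, $x^{b_1+b_2+b_3}=x_0^d\,x^e$. Modulo exact forms we have
$$\frac{3\,Q\,(\partial P_0/\partial x_0)\,\Omega}{P_0^4}\equiv\frac{(\partial Q/\partial x_0)\,\Omega}{P_0^3}.$$
Taking $Q=x_0x^e$ gives $3d\,\omega_{b_1+b_2+b_3}=\omega_e$. Therefore
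$$\frac{\partial^2f_{b_3}}{\partial s_{b_1}\partial s_{b_2}}(0)=6\,\langle c,\omega_{b_1+b_2+b_3}\rangle=\frac2d\,\langle c,\omega_e\rangle\neq0.$$
If a function vanishes on a smooth germ and has zero differential at the origin, its Hessian vanishes on the tangent space of the germ. So $Z$ is not smooth, and neither is $\Delta_c$.

Finally, let $X=Y\times A$, where $A$ is an abelian variety of dimension $n-m$, and let $0\neq c'\in H^{p-2,\,q-m+2}(A)$. Since $H^0(Y,T_Y)=H^1(Y,{\cal O}_Y)=0$, the Kuranishi family of $X$ is the product of those of $Y$ and $A$.

Split the two Hodge filtrations holomorphically, and write $c=\sum c_i$ and $c'=\sum c'_j$ accordingly. The ideal of $\Delta_{c\otimes c'}$ is generated by the coordinates of the $c_i\otimes c'_j$ with $i+j<p$. The sections $c_2$ and $c'_{p-2}$ do not vanish at $0$. So this ideal is generated by the coordinates of the $c_i$ with $i<2$ and of the $c'_j$ with $j<p-2$. In other words, $\Delta_{c\otimes c'}=\Delta_c\times\Delta_{c'}$, which is not smooth.

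The case $d=5$ gives all the stated bidegrees. If $p=q$, take $d=6$ and let $c'$ be a power of an ample class. Then $c\otimes c'$ is rational. \epf

\subsection{Suspensions}

Let $M$ be a compact complex manifold with an automorphism $f$, and let $\kappa>0$. The {\it suspension} $X$ is the quotient of $\C\times M$ by the group generated by
$$(\zeta,y)\mapsto(\zeta+1,f(y))\qquad\mbox{and}\qquad(\zeta,y)\mapsto(\zeta+i\kappa,y).$$
We put $x=\mbox{Re}\,\zeta$. The next lemma is a form of Kasuya's method for solvmanifolds [Kas13].

\begin{Lem}\label{Lem:suspension} Let ${\cal B}$ be a finite-dimensional bigraded algebra of forms on $M$ that is stable under $d$ and computes the Dolbeault cohomology of $M$. Suppose that $f^\star$ preserves ${\cal B}$ and is diagonalisable on it. For all $\kappa$ outside a countable set, the algebra
$${\cal B}_X=\Lambda(d\zeta,d\bar\zeta)\otimes{\cal B}^f$$
computes the Dolbeault cohomology of $X$, hence also its Fr\"olicher spectral sequence.
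\end{Lem}

\pf{Proof} Let $\pi:X\to C=\C/(\Z+i\kappa\Z)$ be the projection. We have $\Omega^p_X=\Omega^p_{X/C}\oplus d\zeta\wedge\Omega^{p-1}_{X/C}$. The sheaf $R^q\pi_\star\Omega^p_{X/C}$ is the flat bundle with fibre $H^{p,q}(M)$. It is a sum of flat line bundles indexed by eigenvalues $\chi$ of $f^\star$.

Such a line bundle has degree $0$, so it has no cohomology unless it is holomorphically trivial. A trivialising section has constant logarithmic derivative, so triviality means that $\chi\in\exp(2\pi\Z/\kappa)$. For all but countably many $\kappa$, this leaves only $\chi=1$. The Leray spectral sequence then gives
$$0\to d\bar\zeta\wedge H^{p,q-1}(M)^f\to H^q(X,\Omega^p_{X/C})\to H^{p,q}(M)^f\to0.$$
Since ${\cal B}^f$ computes $H^{\bullet,\bullet}(M)^f$, the lemma follows. \epf

We always choose $\kappa$ as in the lemma.

\subsection{An obstructed balanced co-polarisation}

\pf{Proof of Theorem \ref{The:sharp}$(b)$} {\it Step 1: the manifold.} For a commutative ring $R$, let ${\cal N}(R)$ be $R^6$ with the group law
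$$(y\cdot y')_3=y_3+y_3'+y_1y_2',\qquad(y\cdot y')_j=y_j+y_j'\quad(j\neq3).$$
On ${\cal N}(\R)$, declare the left-invariant forms
$$\alpha=dy_1+i\,dy_2,\qquad\beta=2\,dy_4+2i\,(dy_3-y_1dy_2),\qquad\eta=dy_5+i\,dy_6$$
to be of type $(1,0)$. We have $d\alpha=d\eta=0$ and $d\beta=\alpha\wedge\bar\alpha$, so this structure is integrable. The real form $\xi=\mbox{Re}\,\beta$ is closed.

The two real embeddings of $\Z[\sqrt2]$ make ${\cal N}(\Z[\sqrt2])$ a cocompact lattice in ${\cal N}(\R)\times{\cal N}(\R)$. Let $M$ be the quotient, a complex nilmanifold of dimension $6$. We mark the forms of the two factors by $+$ and $-$. The complex structure is rational with respect to the lattice. By a theorem of Console and Fino [CF01], the algebra ${\cal B}$ of left-invariant forms therefore computes the Dolbeault cohomology of $M$.

Let $\varepsilon=3+2\sqrt2$, a unit whose conjugate is $\varepsilon^{-1}$. Multiplying $y_1,y_2$ by $\varepsilon$ and $y_3,\dots,y_6$ by $\varepsilon^2$ is an automorphism of the lattice. It induces an automorphism $f$ of $M$ with
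$$f^\star\alpha_\pm=\varepsilon^{\pm1}\alpha_\pm,\qquad f^\star\beta_\pm=\varepsilon^{\pm2}\beta_\pm,\qquad f^\star\eta_\pm=\varepsilon^{\pm2}\eta_\pm.$$
Let $X$ be the suspension. The product $u$ of $d\zeta$ with these six forms is closed and invariant, so it trivialises $K_X$.

\vspace{1ex}

{\it Step 2: degeneration at $E_1$.} Give weight $1$ to the generators $d\zeta,\alpha_\pm,\beta_\pm,\eta_\pm$ and weight $0$ to the generators $d\bar\zeta,\bar\alpha_\pm,\xi_\pm,\bar\eta_\pm$. This grading is preserved by $d$ and by $f^\star$. The $p$-th step of the Hodge filtration is the sum of the pieces of weight at least $p$. So the filtered complex ${\cal B}_X$ is split, and its spectral sequence degenerates at $E_1$. By Lemma \ref{Lem:suspension}, the same is true for $X$.

\vspace{1ex}

{\it Step 3: the metric.} Put $\lambda=\log\varepsilon$. The forms
$$d\zeta,\qquad\tilde\alpha_\pm=e^{\mp\lambda x}\alpha_\pm,\qquad\tilde\beta_\pm=e^{\mp2\lambda x}\beta_\pm,\qquad\tilde\eta_\pm=e^{\mp2\lambda x}\eta_\pm$$
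are a global $(1,0)$-coframe on $X$. They satisfy
$$d\tilde\alpha_\pm=\mp\lambda\,dx\wedge\tilde\alpha_\pm,\quad d\tilde\beta_\pm=\mp2\lambda\,dx\wedge\tilde\beta_\pm+\tilde\alpha_\pm\wedge\overline{\tilde\alpha_\pm},\quad d\tilde\eta_\pm=\mp2\lambda\,dx\wedge\tilde\eta_\pm.$$
Define $\omega$ by the following Hermitian Gram matrix, in which all other pairs are orthogonal:
$$|d\zeta|^2=|\tilde\beta_\pm|^2=3,\quad|\tilde\alpha_\pm|^2=\lambda,\quad|\tilde\eta_\pm|^2=1,\quad\langle\tilde\beta_\pm,d\zeta\rangle=\mp1,\quad\langle\tilde\beta_+,\tilde\beta_-\rangle=i.$$
This matrix is strictly diagonally dominant, hence positive definite.

Let $\Lambda$ be the trace with respect to $\omega$. Thus $7\,\psi\wedge\omega^6=(\Lambda\psi)\,\omega^7$ for $2$-forms $\psi$. For $(1,0)$-forms $\varphi,\varphi'$ we have
$$\Lambda(\varphi\wedge\overline{\varphi'})=-i\,\langle\varphi,\varphi'\rangle,\qquad\Lambda(dx\wedge\varphi)=\tfrac i2\,\langle\varphi,d\zeta\rangle.$$
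Hence $\Lambda\,d\tilde\beta_\pm=i\lambda-i\lambda=0$, and $\Lambda\,d\varphi=0$ for the other members $\varphi$ of the coframe as well.

For each member $\varphi$, the form $d(\varphi\wedge\omega^6)$ is exact and is a constant multiple of $\omega^7$, so it vanishes. Therefore $\varphi\wedge d\omega^6=d\varphi\wedge\omega^6=0$. The same holds for $\bar\varphi$ by conjugation, so $d\omega^6=0$. Let $c$ be the balanced class $[\omega^6]$.

\vspace{1ex}

{\it Step 4: every first-order deformation is co-polarised.} The $(2,0)$-forms in ${\cal B}_X$ are spanned by
$$\alpha_+\wedge\alpha_-,\quad\eta_+\wedge\eta_-,\quad\beta_+\wedge\beta_-,\quad\beta_+\wedge\eta_-,\quad\eta_+\wedge\beta_-.$$
The images of the last three under $\bar\partial$ are linearly independent. So the first two span $H^0(X,\Omega^2)$.

By Lemma \ref{Lem:suspension} in bidegree $(6,1)$, every class in $H^1(X,T)$ has an $f$-invariant representative $\theta$ with constant coefficients in the coframe $d\zeta,\alpha_\pm,\beta_\pm,\eta_\pm$. Comparing eigenvalues of $f^\star$, we get
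$$\theta\ct\alpha_\pm\in\C\,\bar\alpha_\pm,\qquad\theta\ct\eta_\pm\in\C\,\bar\beta_\pm+\C\,\bar\eta_\pm.$$
So for every holomorphic $2$-form $\sigma$, the form $\theta\ct\sigma$ is a combination of $\alpha_\mp\wedge\bar\alpha_\pm$, $\eta_\mp\wedge\bar\beta_\pm$ and $\eta_\mp\wedge\bar\eta_\pm$. All of these have trace zero. Thus
$$\int_X\sigma\wedge(\theta\ct\omega^6)=-\int_X(\theta\ct\sigma)\wedge\omega^6=0.$$
By Serre duality $\theta\ct c=0$. By (\ref{eqn:tangent}), $T_0\Delta_c=T_0\Delta$.

\vspace{1ex}

{\it Step 5: a deformation that is not co-polarised.} Replace $\eta_\pm$ by $\eta_\pm+s\,\xi_\pm$, with $s\in\C$. These forms are closed and have the same eigenvalues under $f^\star$ as $\eta_\pm$. We obtain a holomorphic family $(X_s)$ of deformations of $X$. On $X_s$, the form
$$\sigma_s=(\eta_++s\,\xi_+)\wedge(\eta_-+s\,\xi_-)$$
is closed and of type $(2,0)$. Its trace with respect to $\omega$ is
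$$\Lambda\sigma_s=s^2\,\Lambda(\xi_+\wedge\xi_-)=\frac{s^2}4\Big(-i\,\langle\tilde\beta_+,\tilde\beta_-\rangle+i\,\langle\tilde\beta_-,\tilde\beta_+\rangle\Big)=\frac{s^2}2.$$
So $c\cdot[\sigma_s]\neq0$ for $s\neq0$, and $c$ does not lie in $F^6H^{12}(X_s)$.

The Kuranishi family is complete, so $\Delta_c\neq\Delta$ as germs at $0$. By Step 4, $\Delta_c$ is not smooth. \epf

\subsection{Two balanced Calabi-Yau $\ddb$-manifolds}

Let $M=\C^k/\Z[i]^k$, and let $f\in SL_k(\Z[i])$ be diagonalisable. Choose linear coordinates with $f^\star w_j=\chi_jw_j$. We apply Lemma \ref{Lem:suspension} to the algebra of constant forms.

Here ${\cal B}_X$ consists of closed forms and is stable under conjugation. So the suspension $X$ has degeneration at $E_1$ and a Hodge decomposition. It is thus a $\ddb$-manifold by [DGMS75, (5.21)]. Since $\prod\chi_j=1$, the bundle $K_X$ is trivial and the metric
$$\omega=i\,d\zeta\wedge d\bar\zeta+i\sum_j|\chi_j|^{-2x}\,dw_j\wedge d\bar w_j$$
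is balanced.

The first example shows that Theorem \ref{The:main} does not follow from the implicit function theorem, even for balanced classes.

\begin{Obs}\label{Obs:nontransverse} There is a balanced Calabi-Yau $\ddb$-threefold with $H^{1,3}\neq0$ on which $\theta\ct c=0$ for all $\theta\in H^1(X,T)$ and all $c\in H^{2,2}$.
\end{Obs}

\pf{Proof} Take $f=\left(\begin{smallmatrix}i&-1\\1&0\end{smallmatrix}\right)$, whose eigenvalues are $i(1\pm\sqrt5)/2$. No $\chi_j$ and no product $\chi_j\bar\chi_l$ equals $1$. So $H^{2,0}$ is spanned by $\sigma=dw_1\wedge dw_2$, and $H^{2,1}$ by $d\bar\zeta\wedge\sigma$. Thus $H^1(X,T)$ is spanned by $\theta=d\bar\zeta\otimes\partial/\partial\zeta$, and $\theta\ct\sigma=0$. The claim follows by Serre duality. \epf

The second example concerns the Hermitian form $\gamma$ that the period map induces on $\Delta$. In [Pop19, \S5.3] it is stated to be positive definite. For $n=4$, by [Pop19, Lemma 5.8], $\gamma(\theta,\theta)$ is a positive multiple of $-\int_Xv\wedge\bar v$, where $v$ is a $d$-closed representative of $\theta\ct u$.

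In [Pop19], the class $\theta\ct u$ is called {\it primitive} if $\theta\ct[\omega^{n-1}]=0$. Questions 4.11 and 4.17 there ask whether a primitive class contains a $d$-closed primitive form, respectively a primitive form.

\begin{Obs} There is a balanced Calabi-Yau $\ddb$-fourfold on which $\gamma$ is indefinite along the co-polarised deformations, and on which some primitive $(3,1)$-class contains no primitive form.
\end{Obs}

\pf{Proof} Take $f\in SL_3(\Z)$ with characteristic polynomial $z^3-z-1$. Number its roots so that $\chi_2=\bar\chi_1$ and $\chi_3=|\chi_1|^{-2}>1$. No $\chi_j$ and no $\chi_j\chi_l$ with $j\neq l$ equals $1$, so $h^{2,0}=h^{2,4}=0$. Hence all small deformations are co-polarised and all $(3,1)$-classes are primitive.

The closed forms
$$v_\pm=d\zeta\wedge dw_3\wedge(dw_1\wedge d\bar w_1\pm dw_2\wedge d\bar w_2)$$
are defined on $X$. The form $v_-$ is primitive, while $v_+=-i\,\omega\wedge(\chi_3^{-x}\,d\zeta\wedge dw_3)$. By [Pop19, Lemma 5.9], $\star v_\pm=\pm v_\pm$. So $\int_Xv_\pm\wedge\bar v_\pm=\pm\|v_\pm\|^2$, and $\gamma$ takes both signs.

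Moreover, $\bar\partial^\star v_+=-\star\partial\star v_+=0$. So every form in the Dolbeault class of $v_+$ has $L^2$ product $\|v_+\|^2\neq0$ with $v_+$. Primitive forms are orthogonal to $v_+$, so this class contains none. \epf

The inequality between $\gamma$ and the Weil-Petersson metric in [Pop19, Corollary 5.11] is not affected by this example.

\vspace{3ex}

\noindent{\bf References.}

\vspace{1ex}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[ACRT18]\, B. Anthes, A. Cattaneo, S. Rollenske, A. Tomassini --- {\it $\ddb$-Complex Symplectic and Calabi-Yau Manifolds: Albanese Map, Deformations and Period Maps} --- Ann. Global Anal. Geom. {\bf 54} (2018); arXiv:1711.05107.

[Bel21]\, H. Bellitir --- {\it Co-polarised Deformations of Gauduchon Calabi-Yau $\ddb$-Manifolds and Deformation of $p$-SKT $h$-$\ddb$-Manifolds} --- arXiv:2106.12820.

[CF01]\, S. Console, A. Fino --- {\it Dolbeault Cohomology of Compact Nilmanifolds} --- Transform. Groups {\bf 6} (2001), 111-124.

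[DGMS75]\, P. Deligne, Ph. Griffiths, J. Morgan, D. Sullivan --- {\it Real Homotopy Theory of K\"ahler Manifolds} --- Invent. Math. {\bf 29} (1975), 245-274.

[DV23]\, J. Duque Franco, R. Villaflor Loyola --- {\it Periods of Join Algebraic Cycles} --- arXiv:2312.17222.

[Fuj87]\, A. Fujiki --- {\it On the de Rham Cohomology Group of a Compact K\"ahler Symplectic Manifold} --- Adv. Stud. Pure Math. {\bf 10} (1987), 105-165.

[IM21]\, D. Iacono, M. Manetti --- {\it Homotopy Abelianity of the DG-Lie Algebra Controlling Deformations of Pairs (Variety with Trivial Canonical Bundle, Line Bundle)} --- 2021.

[Kas13]\, H. Kasuya --- {\it Techniques of Computations of Dolbeault Cohomology of Solvmanifolds} --- Math. Z. {\bf 273} (2013), 437-447.

[KKP08]\, L. Katzarkov, M. Kontsevich, T. Pantev --- {\it Hodge Theoretic Aspects of Mirror Symmetry} --- Proc. Sympos. Pure Math. {\bf 78} (2008), 87-174.

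[Kur62]\, M. Kuranishi --- {\it On the Locally Complete Families of Complex Analytic Structures} --- Ann. of Math. {\bf 75} (1962), 536-577.

[LL97]\, E. Looijenga, V. Lunts --- {\it A Lie Algebra Attached to a Projective Variety} --- Invent. Math. {\bf 129} (1997), 361-412.

[LP19]\, S. Li, X. Pan --- {\it Unobstructedness of Deformations of Calabi-Yau Varieties with a Line Bundle} --- arXiv e-print.

[Mov16]\, H. Movasati --- {\it Why Should One Compute Periods of Algebraic Cycles?} --- arXiv:1602.06607.

[Pop19]\, D. Popovici --- {\it Holomorphic Deformations of Balanced Calabi-Yau $\ddb$-Manifolds} --- Ann. Inst. Fourier {\bf 69} (2019); arXiv:1304.0331.

[Tia87]\, G. Tian --- {\it Smoothness of the Universal Deformation Space of Compact Calabi-Yau Manifolds and Its Petersson-Weil Metric} --- Mathematical Aspects of String Theory, World Scientific (1987), 629-646.

[Tod89]\, A. N. Todorov --- {\it The Weil-Petersson Geometry of the Moduli Space of $SU(n\geq3)$ (Calabi-Yau) Manifolds I} --- Comm. Math. Phys. {\bf 126} (1989), 325-346.

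[Ver96]\, M. Verbitsky --- {\it Cohomology of Compact Hyperk\"ahler Manifolds and Its Applications} --- Geom. Funct. Anal. {\bf 6} (1996), 601-611.

[Voi02], [Voi03]\, C. Voisin --- {\it Hodge Theory and Complex Algebraic Geometry I, II} --- Cambridge University Press, 2002, 2003.

[WX25]\, X. Wan, W. Xia --- {\it Obstructions of Deforming Complex Structures and Cohomology Contractions} --- arXiv:2512.02446.

[Zha26]\, R. Zhang --- {\it The Kuranishi Space of Joint Deformations of Calabi-Yau Manifolds and Holomorphic Vector Bundles} (with an appendix joint with H. Kasuya) --- arXiv:2610.08776.

}

\end{document}
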